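\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}^{d}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}[1]{{\bf 1}_{#1}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\pf}{{\em Proof}.\/ }
\newcommand{\eop}{~\hfill~$\Box$\medskip}

\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}[lemma]{\indent\sc Corollary}

\begin{document}

\title{Fisher--KPP fronts for arbitrary symmetric stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}
\begin{scriptsize}
The long time behaviour of the Fisher--KPP equation is determined when the diffusion is
any nondegenerate symmetric stable process. The spectral measure may be singular. A solution
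with compactly supported data is comparable with $\min(1,e^tp_t(x)/t)$, where $p_t$ is the stable
density, and we find its asymptotic equivalent uniformly in space.
\end{scriptsize}

\footnotetext{2020 {\it MS Classification}: Primary 35K57, 60G52; Secondary 35R11, 35B40, 60J80.\\
{\it Key words and phrases}: Fisher--KPP equation, stable process, spectral measure, accelerating front.}

\section{Introduction and main results}\label{s:intro}

Let $\alpha\in(0,2)$ and let $\mu$ be a finite symmetric measure on the unit sphere $\sph$ of $\R$
whose support spans $\R$. Put
$$
 \nu(D)=\int_\sph\int_0^\infty \ind{D}(s\theta)s^{-1-\alpha}\,ds\,\mu(d\theta),
$$
$$
 L\psi(x)=\frac12\int\bigl(\psi(x+y)+\psi(x-y)-2\psi(x)\bigr)\nu(dy).
$$
The operator $L$ generates a symmetric $\alpha$--stable process $X_t$, $X_0=0$. Its densities are
bounded and continuous, and $p_t(x)=t^{-d/\alpha}p(t^{-1/\alpha}x)$ with $p=p_1$.

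We study the Fisher--KPP equation
\begin{equation}\label{e:kpp}
 \partial_tu=Lu+f(u),\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u_0:\R\to[0,1]$ is a Borel function with bounded support and positive integral. The function
$f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and for some $K>0$ and $\delta\in(0,1]$,
\begin{equation}\label{e:f}
 0<f(a)<a,\qquad f(a)\geq a-Ka^{1+\delta},\qquad a\in(0,1).
\end{equation}
By $u$ we always mean the mild solution, i.e., the unique $[0,1]$--valued solution of
$u(t)=p_t*u_0+\int_0^tp_{t-s}*f(u(s))\,ds$.

When $p_t$ is comparable with the rotation invariant stable density, X.~Cabr\'e and
J.-M.~Roquejoffre \cite{CR} showed that the level sets of $u$ lie at distance $e^{t/(d+\alpha)+o(t)}$
from the origin. For the fractional Laplacian and a logistic reaction, X.~Cabr\'e, A.-C.~Coulon and
J.-M.~Roquejoffre \cite{CCR} placed them between two constant multiples of $e^{t/(d+\alpha)}$, and
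J.-M.~Roquejoffre and A.~Tarfulea \cite{RT} proved that they become spheres. Accelerating
fronts for integrable jump kernels were studied by J.~Garnier \cite{Ga} on the line, and by
D.~Finkelshtein, Yu.~Kondratiev and P.~Tkachov \cite{FKT} under radial bounds on the kernel.

In all these works a remote point is reached by a single jump. For general $\mu$ several jumps may be
needed, and the decay of $p$ depends on the direction in an irregular way, see W.~E.~Pruitt and
S.~J.~Taylor \cite{PT} and T.~Watanabe \cite{W}. To our knowledge the position of the front has not
been determined in this setting, even for $L=-\sum_i(-\partial_i^2)^{\alpha/2}$. We solve this problem
for every $\mu$.

\begin{theorem}\label{t:two}
There is a constant $C$ such that
$$
 C^{-1}\min\Bigl(1,\frac{e^tp_t(x)}{t}\Bigr)\leq u(t,x)\leq C\min\Bigl(1,\frac{e^tp_t(x)}{t}\Bigr),
 \qquad t\geq1,\ x\in\R .
$$
\end{theorem}

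The solution of the linearized equation is comparable with $e^tp_t(x)$. So ahead of the front the
nonlinearity costs exactly one power of $t$, however many jumps are needed to reach $x$.

To give the exact asymptotics we introduce three objects. The first is the increasing function
$F:(0,\infty)\to(0,1)$ defined by
$$
 zF'(z)=f(F(z)),\qquad \lim_{z\to0}F(z)/z=1 .
$$
It exists by (\ref{e:f}), $F(z)/z$ is decreasing, and $F(z)\to1$ as $z\to\infty$. For $f(a)=a-a^2$ we have
$F(z)=z/(1+z)$. The second is the number
$$
 \kappa=\int_0^\infty e^{-s}\int_{\R}u(s,y)\,dy\,ds ,
$$
which is finite by (\ref{e:m}) below.

The third object depends only on $L$. For $t\geq1$ let
$$
 R=t^{1/\alpha},\qquad \nub=\ind{\{|v|>R\}}\nu,\qquad \lambda=t\,\nub(\R)=\nu(\{|v|>1\}).
$$
Let $\Xt$ be $X$ with the jumps longer than $R$ removed, and let $\pt_s$ be the density of $\Xt_s$. The
dependence of $R$, $\nub$, $\Xt$ and $\pt_s$ on $t$ is not displayed. We put
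$$
 h(y)=\max\bigl(1,-\log p(y)\bigr).
$$
Roughly, $h(y)$ is the time at which the front reaches $y$. For $v=(v_1,\dots,v_n)\in(\R)^n$ we write
$w_i=v_1+\dots+v_i$ and $w_0=0$. We let $V_t(v)$ be the $(n-1)$--dimensional volume of
$$
 \{(s_2,\dots,s_n):\ 0<s_2<\dots<s_n<t,\ \ s_{i+1}<h(w_i)\mbox{ for }1\leq i<n\},
$$
with $V_t=1$ if $n=1$. Finally, with $\nub^n$ denoting the product measure,
\begin{equation}\label{e:Theta}
 \Theta_t(x)=e^{-\lambda}\sum_{n=1}^\infty\int V_t(v)\,\pt_t(x-w_n)\,\nub^n(dv).
\end{equation}
This counts the paths which make their first large jump at time zero, and every later one before
the front catches up with them.

\begin{theorem}\label{t:exact}
We have
$$
 \lim_{t\to\infty}\ \sup_{x\in\R}\left|\frac{u(t,x)}{F(\kappa e^t\Theta_t(x))}-1\right|=0 .
$$
Moreover, for every $a\in(0,1)$ there is $C=C(a)$ such that for large $t$ the equality $u(t,x)=a$ implies
$C^{-1}\leq e^tp_t(x)/t\leq C$.
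\end{theorem}

Thus $u_0$ and $f$ affect the front only through $\kappa$ and $F$. For products of isotropic
processes we show in Theorem \ref{t:prod} that $\Theta_t$ can be replaced at the front by $p_t/t$. For
instance, if $L=-\sum_i(-\partial_i^2)^{\alpha/2}$ and $\theta\in\sph$ has exactly $k$ nonzero coordinates,
then a level set meets the ray through $\theta$ at a distance asymptotic to a constant times
\begin{equation}\label{e:cyl}
 \left(t^{\,k-1-(d-k)/\alpha}\,e^{t}\right)^{1/(k(1+\alpha))}.
\end{equation}
In general this replacement is not allowed, as we show by an example. For the fractional Laplacian
we recover the leading term found in \cite{RT}. We do not estimate the rate of convergence.

Our tools have the following origins. The truncation of $\nu$ at $t^{1/\alpha}$, with an expansion in
the number of large jumps, was used for density estimates by J.~Picard \cite{Pi}, K.~Bogdan and
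P.~Sztonyk \cite{BS}, and P.~Sztonyk \cite{Sz}. The Feynman--Kac treatment of (\ref{e:kpp}) follows
M.~Bramson \cite{Br}. The observation that a decisive jump happens within a bounded time of one end of
the path is known from the maxima of heavy tailed branching random walks, see R.~Durrett \cite{Du}. We
also use LePage's representation of symmetric stable laws as Gaussian mixtures (see \cite{ST}) and the
cycle lemma (see \cite{Sp}).

Sections \ref{s:small} and \ref{s:large} deal with the small and the large jumps, respectively.
Theorems \ref{t:two} and \ref{t:exact} are proved in Section \ref{s:proofs}, and particular spectral
measures are discussed in Section \ref{s:ex}.

The letters $c,C$ stand for positive constants which may vary from line to line. Unless stated
otherwise they depend only on $d,\alpha,\mu,f$ and $u_0$. The sign $\approx$ means comparability up to
such constants. All $o(\cdot)$ terms refer to $t\to\infty$ and are uniform in the space variables. We
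often use the standard bound $\Pp(|X_s|>r)\leq Csr^{-\alpha}$.

\section{Small jumps}\label{s:small}

For $t\geq1$ and $s\leq t$ we denote
$$
 \varphi_t(z)=R^{-d}e^{-|z|/R},\qquad M_s=R^{-1}\sup_{r\leq s}|\Xt_r| .
$$

\begin{lemma}\label{l:small}
{\rm (i)} If $t/4\leq s\leq t$ then $\pt_s\leq C\varphi_t$.

{\rm (ii)} For every $\eta>0$ there is $\vartheta>0$, independent of $t$, such that
$|\pt_s(z+y)-\pt_t(z)|\leq\eta\varphi_t(z)$ whenever $z\in\R$, $|y|\leq\vartheta R$ and
$(1-\vartheta)t\leq s\leq t$.

{\rm (iii)} $\E e^{kM_t}\leq C(k)$ for every $k>0$.
\end{lemma}
\pf By scaling we may take $t=1$. For $s\in[1/4,1]$, $|\zeta|\leq k$ and $\xi\in\R$,
$$
 \bigl|\E e^{(\zeta+i\xi)\cdot\Xt_s}\bigr|
 =\exp\Bigl(s\int_{|y|\leq1}\bigl(\cosh(\zeta\cdot y)\cos(\xi\cdot y)-1\bigr)\nu(dy)\Bigr)
 \leq C(k)e^{-c|\xi|^\alpha},
$$
because $\int_{|y|\leq1}(1-\cos(\xi\cdot y))\nu(dy)\geq c|\xi|^\alpha-2\lambda$. By Fourier inversion
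$\pt_s(z)$ is jointly continuous and at most $Ce^{-2|z|}$. This gives (i) and (ii). The case $\xi=0$
and Doob's inequality give (iii).
\eop

\begin{lemma}\label{l:sup}
If $t/2\leq t'\leq t$ then $\E\bigl[u_0(z-\Xt_{t'})(1+M_{t'})^{8d}\bigr]\leq C\varphi_t(z)$ for $z\in\R$.
\end{lemma}
\pf Let $RM'$ and $RM''$ be the maximal displacements of $\Xt$ during the first and the second half of
$[0,t']$. Then $(1+M_{t'})^{8d}\leq C(e^{M'}+e^{M''})$. Given the increments on the first half, the
expectation of $u_0(z-\Xt_{t'})$ is at most $C\varphi_t(z)e^{M'}$, by Lemma \ref{l:small}(i) applied to
the second half. So the term with $e^{M'}$ is at most $C\varphi_t(z)\E e^{2M'}\leq C\varphi_t(z)$. For the
other term we exchange the two halves.
\eop

\section{Large jumps}\label{s:large}

Conditioning on the number of jumps longer than $R$ gives
\begin{equation}\label{e:series}
 p_t=e^{-\lambda}\sum_{n=0}^\infty\frac{t^n}{n!}\,\pt_t*\nub^{*n}.
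\end{equation}
We have no explicit majorant for the terms of this series, so we compare them with $p_t$ itself.

Let first $t=1$. For a positive definite matrix $A$ let $\Gamma_A$ be the centered Gaussian density with
covariance $A$, and let
$$
 W(A,x)=(\det A)^{-1/2}(1+x\cdot A^{-1}x)^{-4d}.
$$
For $v=(v_1,\dots,v_n)$ we put $A(v)=I+\sum_iv_iv_i^{T}$ and
$$
 J_n(x)=\int W(A(v),x)\,\nub^n(dv),\qquad J=\sum_{n=0}^{2d}J_n .
$$

\begin{lemma}\label{l:J}
For $t=1$ we have $p\approx J$, and $\varphi_1*\nub^{*n}\leq C^{n+1}J$ for $n\geq0$.
\end{lemma}
\pf We first check that $J_n\leq C^nJ$. Let $n>2d$, $A=A(v)$ and $A_i=A-v_iv_i^T$. The numbers
$v_i\cdot A^{-1}v_i$ have sum at most $d$, so at least $n-2d$ of them do not exceed $1/2$. For such $i$ we have
$A/2\leq A_i\leq A$, hence $W(A,x)\leq2^{4d}W(A_i,x)$. Therefore
$$
 W(A,x)\leq\frac{2^{4d}}{n-2d}\sum_{i=1}^nW(A_i,x),
$$
and integration gives $J_n\leq CJ_{n-1}$.

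Let $G$ be a standard normal variable. By the symmetry and homogeneity of $\nu$,
$$
 \int\Pp(Gy\in D)\,\nub(dy)=\int_D\E\bigl[|G|^\alpha;\,|G|<|y|\bigr]\nu(dy)\geq c\,\nub(D).
$$
Also $\varphi_1\leq C\sum_{k\geq1}k^de^{-k}\Gamma_{k^2I}$. Hence
$$
 \varphi_1*\nub^{*n}(x)\leq C^{n+1}\sum_{k\geq1}k^de^{-k}\int\Gamma_{(k^2-1)I+A(v)}(x)\,\nub^n(dv).
$$
The covariance here lies between $A(v)$ and $k^2A(v)$, so the integrand is at most $Ck^{8d}W(A(v),x)$. We
obtain $\varphi_1*\nub^{*n}\leq C^{n+1}J$. By (\ref{e:series}) and Lemma \ref{l:small}(i) it follows that
$p\leq CJ$.

It remains to prove $J_n\leq Cp$ for $n\leq2d$. Let $\{y_j\}$ be a Poisson point process with intensity
$\nu/\E|G|^\alpha$ and let $B=\sum_jy_jy_j^T$. Then
$$
 \E e^{-\xi\cdot B\xi/2}=\exp\Bigl(-\int(1-\cos(\xi\cdot y))\nu(dy)\Bigr),
$$
so $X_1$ is a mixture of centered Gaussian vectors with covariance $B$. With probability at least $1/2$ the
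points in the unit ball contribute at most $CI$ to $B$. Choose sets $\Delta_1,\dots,\Delta_d\subset\sph$ of
positive measure $\mu$ such that $\sum_i\theta_i\theta_i^T\geq cI$ whenever $\theta_i\in\Delta_i$.

Let $\ell\geq1$. We keep only the configurations with exactly $n+d$ points outside the unit ball, of the
following form. The first $n$ points are $\ell v_1,\dots,\ell v_n$ with $|v_i|>1$. The remaining $d$ points
have lengths in $(\ell,2\ell]$ and directions in $\Delta_1,\dots,\Delta_d$. Then
$c\ell^2A(v)\leq B\leq C\ell^2A(v)$, and each of the $n+d$ points brings a factor $c\ell^{-\alpha}$. Since
$d+\alpha(n+d)\leq7d$, for almost every $x$ we get
$$
 p(x)\geq c\,\ell^{-7d}\int(\det A(v))^{-1/2}\,\ind{\{x\cdot A(v)^{-1}x\leq\ell^2\}}\,\nub^n(dv).
$$
We multiply by $\ell^{-d}$ and sum over $\ell=1,2,4,\dots$. This yields $J_n\leq Cp$ almost everywhere, and
by continuity everywhere.
\eop

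\begin{corollary}\label{c:p}
For $1\leq s\leq t$, $n\geq0$ and $x,y\in\R$,
\begin{gather}
 \varphi_t*\nub^{*n}\leq C^{n+1}t^{-n}p_t,\qquad p_t*\nub\leq Cp_t/t,\label{e:conv}\\
 p_t(x+y)\leq C(1+|y|/R)^{8d}p_t(x),\label{e:shift}\\
 c(s/t)^{7d/\alpha}p_t\leq p_s\leq C(t/s)^{d/\alpha}p_t,\label{e:time}\\
 c(1+|x|)^{-8d}\leq p(x)\leq C(1+|x|)^{-\alpha}.\label{e:poly}
\end{gather}
\end{corollary}
\pf Lemma \ref{l:J}, (\ref{e:series}) and scaling give (\ref{e:conv}). For $A\geq I$ and $b\in(0,1]$ we have
$W(A,x+y)\leq C(1+|y|)^{8d}W(A,x)$ and $W(A,x)\leq W(A,bx)\leq b^{-8d}W(A,x)$. As $p\approx J$, these give
(\ref{e:shift}) and (\ref{e:time}). The lower bound in (\ref{e:poly}) follows from $p\geq cJ_0$. For the upper
one note that $p(x)\leq C\Pp(|X_1-x|<1)$ by (\ref{e:shift}).
\eop

Given $t$ and $x$ we define on $(\R)^n$ the permutation invariant measure
$$
 \Pi_n(dv)=t^n\,\pt_t(x-w_n)\,\nub^n(dv).
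$$
By (\ref{e:conv}) its mass satisfies $|\Pi_n|\leq C^{n+1}p_t(x)$. With $|\Pi_0|=\pt_t(x)$ we have
\begin{equation}\label{e:Pi}
 p_t(x)=e^{-\lambda}\sum_{n\geq0}\frac{|\Pi_n|}{n!},\qquad
 \Theta_t(x)=e^{-\lambda}\sum_{n\geq1}t^{-n}\int V_t\,d\Pi_n .
\end{equation}
Since $1\leq(n-1)!\,V_t\leq t^{n-1}$, these series divided by $p_t(x)$ and by $p_t(x)/t$, respectively,
converge uniformly in $t$ and $x$.

\begin{lemma}\label{l:Theta}
There are $n_1$ and $c_1>0$ such that $ct^{-n_1}p_t\leq\Theta_t\leq Cp_t/t$ for $t\geq1$, and
$$
 \Theta_t(x)\geq c_1p_t(x)/t\qquad\mbox{for large $t$ and } |x|\geq e^{t/(9d)}.
$$
\end{lemma}
\pf The upper bound is clear from (\ref{e:Pi}). For $t=1$ the function
$\sum_{n\geq1}|\Pi_n|/n!=e^\lambda p(x)-\pt_1(x)$ is continuous. It is also positive. Indeed, if
$\pt_1(x)=0$ this follows from $p>0$, and if $\pt_1(x)>0$ then $|\Pi_2|>0$, because $0$ is in the support of
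$\nub*\nub$. Since $\pt_1/p\to0$ at infinity, this function is at least $cp$. By scaling and uniform
convergence there is $n_1$ such that
$$
 \sum_{n=1}^{n_1}|\Pi_n|\geq cp_t(x),\qquad t\geq1,\ x\in\R .
$$
This gives $\Theta_t\geq ct^{-n_1}p_t$.

Now let $|x|\geq e^{t/(9d)}$ and $n\leq n_1$. If all $|v_i|\leq|x|/(2n_1)$ then $|x-w_n|\geq|x|/2$, so such
$v$ have measure $\Pi_n$ at most $C\varphi_t(x/2)=o(p_t(x))$. By permutation invariance the sets
$\{|v_1|>|x|/(2n_1)\}$, $n\leq n_1$, have total measure at least $cp_t(x)$.

Let $\beta=\alpha/(16d)$. We remove from these sets the $v$ with $|w_i|\leq|x|^\beta$ for some $1\leq i<n$.
Integrating first over $v_{i+1},\dots,v_n$ and using (\ref{e:conv}) and (\ref{e:shift}), we see that the
removed measure is at most
$$
 Ct|x|^{-\alpha}\sup_{|w|\leq|x|^\beta}p_t(x-w)\leq Ct|x|^{-\alpha/2}p_t(x)=o(p_t(x)).
$$
For the remaining $v$ we have $h(w_i)\geq ct$ for $1\leq i<n$, by (\ref{e:poly}). Hence $V_t(v)\geq ct^{n-1}$.
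\eop

From now on we write
$$
 Z(t,x)=e^tp_t(x)/t .
$$
By (\ref{e:poly}) and Lemma \ref{l:Theta}, both $Z(t,x)$ and $e^t\Theta_t(x)$ tend to infinity uniformly in
$|x|<e^{t/(9d)}$. Outside this ball they are comparable for large $t$.

\section{Proofs of the theorems}\label{s:proofs}

Let $g(a)=1-f(a)/a$ and $g(0)=0$. The function $g$ is continuous, positive on $(0,1]$, and
$g(a)\leq\min(1,Ka^\delta)$. The Feynman--Kac formula gives
\begin{equation}\label{e:FK}
 u(t,x)=e^t\,\E\Bigl[u_0(x-X_t)\exp\Bigl(-\int_0^tg\bigl(u(s,x-X_t+X_s)\bigr)ds\Bigr)\Bigr].
\end{equation}
Applied to the difference of two solutions $u_1,u_2$, it gives the comparison inequality
\begin{equation}\label{e:comp}
 (u_1-u_2)_+(s+T,\cdot)\leq e^{\Lambda T}\,p_T*(u_1-u_2)_+(s,\cdot),
\end{equation}
where $\Lambda$ is the Lipschitz constant of $f$. The functions $F(ze^s)$, $z>0$, are solutions which are
constant in space. Since $u_0\leq Cp$, (\ref{e:FK}) implies
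\begin{equation}\label{e:crude}
 p_s*u_0(y)\leq u(s,y)\leq e^sp_s*u_0(y)\leq Ce^sp_{s+1}(y),\qquad s>0 .
\end{equation}

Let $m(s)=e^{-s}\int u(s,y)\,dy$, so that $\kappa=\int_0^\infty m(s)\,ds$. We use $u\leq1$ on the ball
$B(0,e^{s/(2d)})$ and $u\leq e^sp_s*u_0$ outside it. Together with (\ref{e:FK}) this gives
\begin{equation}\label{e:m}
 m(s)=\int u_0(y)\,\E\exp\Bigl(-\int_0^sg\bigl(u(r,y+X_r)\bigr)dr\Bigr)dy\leq Ce^{-cs}.
\end{equation}

Let $t\geq1$, $t'\in[3t/4,t]$ and $x'\in\R$. We write (\ref{e:FK}) at $(t',x')$ and condition on the jumps
longer than $R=t^{1/\alpha}$. A {\it configuration} consists of their times $0<s_1<\dots<s_n<t'$ and their
values $v_1,\dots,v_n$. With $s_0=0$ and $s_{n+1}=t'$ we put
$$
 Y_0=x'-w_n-\Xt_{t'},\qquad Y_s=Y_0+\Xt_s+w_i\quad\mbox{for }s_i\leq s<s_{i+1},
$$
$$
 Q=\E\Bigl[u_0(Y_0)\exp\Bigl(-\int_0^{t'}g(u(s,Y_s))\,ds\Bigr)\Bigr].
$$
Then
\begin{equation}\label{e:expand}
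 e^{-t'}u(t',x')=e^{-\lambda t'/t}\sum_{n=0}^\infty\int Q\,ds_1\dots ds_n\,\nub^n(dv).
\end{equation}
Let $\sigma=\min(s_1,t/2)$, which equals $t/2$ if $n=0$. We define $Q_0$ like $Q$, with the time integral
stopped at $\sigma$. Conditioning on $(\Xt_s)_{s\leq\sigma}$ we get
\begin{equation}\label{e:Q0}
 Q\leq Q_0=\int u_0(y)\,\E\bigl[e_\sigma(y)\,\pt_{t'-\sigma}(x'-w_n-y-\Xt_\sigma)\bigr]dy,
\end{equation}
where $e_\sigma(y)=\exp(-\int_0^\sigma g(u(s,y+\Xt_s))\,ds)$.

\begin{lemma}\label{l:upper}
We have $Q_0\leq Ce^{-c\sigma}\varphi_t(x'-w_n)$, and $u(t,x)\leq CZ(t,x)$ for $t\geq1$, $x\in\R$.
\end{lemma}
\pf With probability at least $e^{-\lambda}$, independently of $\Xt$, we have $X=\Xt$ on $[0,t]$. Hence
$\int u_0(y)\E e_\sigma(y)\,dy\leq e^\lambda m(\sigma)$. By Lemma \ref{l:small}, the Cauchy--Schwarz inequality
and $e_\sigma\leq 1$,
$$
 Q_0\leq C\varphi_t(x'-w_n)\int u_0(y)\,\E\bigl[e_\sigma(y)e^{M_t}\bigr]dy
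 \leq C\varphi_t(x'-w_n)\,m(\sigma)^{1/2}.
$$
Now (\ref{e:m}) gives the first claim. By (\ref{e:conv}), the term of (\ref{e:expand}) with $n\geq1$ is at most
$$
 \frac{t^{n-1}}{(n-1)!}\,C^{n+1}t^{-n}p_t(x')\int_0^te^{-c\min(s_1,t/2)}ds_1
 \leq\frac{C^{n+1}}{(n-1)!}\,\frac{p_t(x')}{t}.
$$
The term with $n=0$ is at most $Ce^{-ct}p_t(x')$. We sum these bounds for $(t',x')=(t,x)$.
\eop

In the next three lemmas $T,\rho\geq0$ are fixed, $t'=t-T$ and $|x'-x|\leq\rho$. We take $t$ so large that
$t'\geq3t/4$ and $\rho\leq R$. Then $x'$ may be replaced by $x$ in the above bounds, with constants
independent of $T$ and $\rho$. By the {\it contribution} of a function on a set of configurations we mean
the right hand side of (\ref{e:expand}), with $Q$ replaced by this function and the integration restricted
to this set. We denote
$$
 \mathcal A=\{s_{i+1}<h(w_i)\mbox{ for }1\leq i<n\},\qquad
 \mathcal C=\{1\leq n\leq n_0,\ s_1\leq S\}.
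$$

\begin{lemma}\label{l:main}
For every $\eta>0$ there are $n_0$ and $S$, independent of $T$ and $\rho$, such that for large $t$:

{\rm (i)} the contribution of $Q_0$ on the complement of $\mathcal C$ is at most $\eta p_t(x)/t$;

{\rm (ii)} the contribution of $Q_0$ on $\mathcal A\cap\mathcal C$ differs from $\kappa\Theta_t(x)$ by at most
$\eta p_t(x)/t$.
\end{lemma}
\pf Part (i) follows from the bounds in the proof of Lemma \ref{l:upper}.

On $\mathcal C$ we have $\sigma=s_1\leq S$ for large $t$. The probability that $X\neq\Xt$ on $[0,S]$ is at most
$\lambda S/t$. Hence $\int u_0(y)\E e_\sigma(y)\,dy=m(s_1)+o(1)$ and $\Pp(|\Xt_\sigma|>\sqrt R)=o(1)$. In
(\ref{e:Q0}) we use Lemma \ref{l:small}(ii) on the event $|\Xt_\sigma|\leq\sqrt R$. On its complement we use
Lemma \ref{l:small}(i), (iii) and the Cauchy--Schwarz inequality. We obtain, uniformly on $\mathcal C$,
$$
 Q_0=m(s_1)\,\pt_t(x-w_n)+o(1)\,\varphi_t(x-w_n).
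$$
For given $s_1$ and $v$, the times $(s_2,\dots,s_n)$ allowed by $\mathcal A$ have volume $V_t(v)+o(t^{n-1})$.
By (\ref{e:conv}) the contribution in (ii) therefore equals $\int_0^Sm(s)\,ds$ times the sum of the first
$n_0$ terms of (\ref{e:Theta}), up to $o(p_t(x)/t)$. It remains to take $S$ and $n_0$ large.
\eop

We call a subset of $\mathcal C$ {\it thin} if its sections for given $n$, $s_1$ and $v$ have volume
$o(t^{n-1})$, uniformly. By Lemma \ref{l:upper} and (\ref{e:conv}), the contribution of $Q_0$ on a thin set is
$o(p_t(x)/t)$.

\begin{lemma}\label{l:below}
For every $\eta>0$ there is $\varepsilon>0$, independent of $T$ and $\rho$, such that for large $t$
$$
 e^{-t'}u(t',x')\geq\kappa\Theta_t(x)-\eta p_t(x)/t\qquad\mbox{whenever } Z(t,x)\leq\varepsilon e^T .
$$
\end{lemma}
\pf Take $n_0,S$ from Lemma \ref{l:main} for $\eta/3$. Consider the configurations in $\mathcal C$ with
$s_{i+1}\leq h(w_i)-\sqrt t$ for $1\leq i<n$. They exhaust $\mathcal A\cap\mathcal C$ up to a thin set. For
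each of them
\begin{equation}\label{e:diff}
 Q_0-Q\leq K\,\E\Bigl[u_0(Y_0)\int_{s_1}^{t'}u(s,Y_s)^\delta\,ds\Bigr].
\end{equation}
Write $M=M_{t'}$ and assume $u_0(Y_0)>0$.

If $s_i\leq s<s_{i+1}$ with $1\leq i<n$, then $|Y_s-w_i|\leq C+RM$. By (\ref{e:crude}), (\ref{e:time}) and
(\ref{e:shift}),
$$
 u(s,Y_s)\leq Ct^C(1+M)^{8d}e^{s-h(w_i)}\leq Ct^Ce^{-\sqrt t}(1+M)^{8d}.
$$
If $s\geq s_n$ then $|Y_s-x|\leq R(1+2M)$. For such $s$ with $s\geq t/2$, Lemma \ref{l:upper}, (\ref{e:time}) and
(\ref{e:shift}) give
$$
 u(s,Y_s)\leq C(1+M)^{8d}e^sp_t(x)/t\leq C(1+M)^{8d}\varepsilon e^{s-t'}.
$$
For $s_n\leq s<t/2$ the same bound holds with an extra factor $t^C$, by (\ref{e:crude}). This factor is
harmless because then $t'-s\geq t/4$.

So the integral in (\ref{e:diff}) is at most $(C\varepsilon^\delta+o(1))(1+M)^{8d}$. By Lemma \ref{l:sup},
$$
 Q_0-Q\leq(C\varepsilon^\delta+o(1))\,\varphi_t(x-w_n).
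$$
By (\ref{e:conv}) the contribution of this error on $\mathcal C$ is at most
$(CS\varepsilon^\delta+o(1))p_t(x)/t$. We choose $\varepsilon$ with $CS\varepsilon^\delta\leq\eta/3$ and apply
Lemma \ref{l:main}(ii).
\eop

{\it Proof of Theorem \ref{t:two}.} The upper bound follows from Lemma \ref{l:upper} and $u\leq1$. Lemma
\ref{l:below} with $T=\rho=0$ and $\eta=\kappa c_1/2$, together with Lemma \ref{l:Theta}, gives
$\varepsilon_0>0$ and $t_0\geq1$ such that
\begin{equation}\label{e:lin}
 u(t,x)\geq cZ(t,x)\qquad\mbox{if } t\geq t_0 \mbox{ and } Z(t,x)\leq\varepsilon_0 .
\end{equation}
For $1\leq t\leq t_0$ the same inequality holds for all $x$, by (\ref{e:crude}) and (\ref{e:shift}).

Let $t>t_0$ and $Z(t,x)>\varepsilon_0$. We must show that $u(t,x)\geq c$. Put $D=B(x,1)$. By (\ref{e:shift})
there is $C_0\geq1$ such that the values of $Z(s,\cdot)$ on $D$ differ at most by the factor $C_0$, for every
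$s\geq1$. Either $Z(t_0,x)\geq\varepsilon_0/C_0$, or $Z(s,x)=\varepsilon_0/C_0$ for some $s\in[t_0,t]$. In both
cases we find $s\in[t_0,t]$ with $u(s,\cdot)\geq a\ind{D}$, where $a>0$ does not depend on $t$ and $x$.

Since $p_T*\ind{D}\geq cT^{-d/\alpha}$ on $D$ for $T\geq1$, we can fix $T$ with
$e^{T/2}p_T*\ind{D}\geq\ind{D}$. We decrease $a$ so that $ae^T\leq1$ and $g\leq1/2$ on $[0,ae^T]$. The solution
with initial datum $a\ind{D}$ is at most $ae^T$ up to time $T$. By (\ref{e:FK}) it is therefore at least
$a\ind{D}$ at time $T$. By comparison $u(s+kT,\cdot)\geq a\ind{D}$ for $k=0,1,2,\dots$, and so
$u(t,x)\geq a\,\Pp(|X_T|<1)$.
\eop

\begin{lemma}\label{l:above}
For every $\eta>0$, large $t$ and all $x$ we have
$e^{-t'}u(t',x')\leq\kappa\Theta_t(x)+\eta p_t(x)/t$.
\end{lemma}
\pf Take $n_0,S$ from Lemma \ref{l:main} for $\eta/3$. Since $Q\leq Q_0$, it is enough to show that the
contribution of $Q$ on $\mathcal C\setminus\mathcal A$ is $o(p_t(x)/t)$. Apart from a thin set, every
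configuration in $\mathcal C\setminus\mathcal A$ satisfies
$$
 s_{i+1}\geq\max(s_i,h(w_i))+2\sqrt t\qquad\mbox{for some } 1\leq i<n .
$$
Let $u_0(Y_0)>0$, $M_{t'}\leq t$ and $s_{i+1}-\sqrt t\leq s<s_{i+1}$. By (\ref{e:time}) and (\ref{e:shift}),
$$
 Z(s,Y_s)\geq ct^{-C}e^{s-h(w_i)}\geq1 .
$$
Theorem \ref{t:two} gives $u(s,Y_s)\geq c$, hence $g(u(s,Y_s))\geq c$. By Lemma \ref{l:sup},
$$
 Q\leq\E\bigl[u_0(Y_0)\bigl(e^{-c\sqrt t}+M_{t'}/t\bigr)\bigr]=o(1)\,\varphi_t(x-w_n),
$$
and we conclude by (\ref{e:conv}).
\eop

{\it Proof of Theorem \ref{t:exact}.} Let $\eta\in(0,1)$. We first consider points behind the front. By
Theorem \ref{t:two} there is $z_0>0$ such that $u\geq F(z_0)$ wherever $Z\geq1$. Choose $T_0$ with
$F(z_0e^{T_0})\geq1-\eta/2$. If $H$ is large enough and $Z(t,x)\geq H$, then $Z(t-T_0,\cdot)\geq1$ on $B(x,R)$,
by (\ref{e:shift}) and (\ref{e:time}). For large $t$, (\ref{e:comp}) then gives
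$$
 u(t,x)\geq F(z_0e^{T_0})-e^{\Lambda T_0}\Pp(|X_{T_0}|\geq R)\geq1-\eta .
$$
By the remark ending Section \ref{s:large} we may enlarge $H$ so that also
$F(\kappa e^t\Theta_t(x))\geq1-\eta$ at these points. We fix such an $H$.

Now let $Z(t,x)\leq H$. For large $t$ we have $|x|\geq e^{t/(9d)}$, so $\Theta_t(x)\geq c_1p_t(x)/t$. Let
$\varepsilon$ correspond to $\eta\kappa c_1$ in Lemma \ref{l:below}. Put $z=\kappa e^{t-T}\Theta_t(x)$, so that
$z\leq CHe^{-T}$. We fix $T$ so large that $H\leq\varepsilon e^T$ and $F((1+\eta)^2z)\geq(1+\eta)z$ for all such
$z$. For every fixed $\rho$ and large $t$, Lemmas \ref{l:below} and \ref{l:above} give
$$
 F((1-\eta)z)\leq u(t-T,x')\leq F((1+\eta)^2z),\qquad |x'-x|\leq\rho .
$$
We apply (\ref{e:comp}) twice and use the monotonicity of $F(z)/z$. With
$F_*=F(\kappa e^t\Theta_t(x))$ we get
\begin{equation}\label{e:sand}
 (1-\eta)F_*-\mathcal E\leq u(t,x)\leq(1+\eta)^2F_*+\mathcal E,
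\end{equation}
where $\mathcal E=e^{\Lambda T}\,\E[z+u(t-T,x+X_T);\,|X_T|>\rho]$.

We have $z\leq CZ(t,x)$ and $u(t-T,\cdot)\leq Ce^tp_t/t$. On the event that $X$ has no jump longer than $R$ in
$[0,T]$ we use (\ref{e:shift}), Lemma \ref{l:small}(iii) and the Cauchy--Schwarz inequality. By (\ref{e:conv})
and (\ref{e:shift}), the expectation of $p_t(x+X_T)$ on the opposite event is at most
$$
 \sum_{n\geq1}\frac{T^n}{n!}\,\E\,(p_t*\nub^{*n})(x+\Xt_T)\leq C(T)\,\frac{p_t(x)}{t}.
$$
Therefore
$$
 \mathcal E\leq C(T)\,Z(t,x)\bigl(\Pp(|X_T|>\rho)^{1/2}+1/t\bigr).
$$
Since $Z(t,x)\leq C(H)F_*$, taking $\rho$ and then $t$ large gives $\mathcal E\leq\eta F_*$. With (\ref{e:sand})
this proves the limit. The statement on level sets follows from it and from the remark ending Section
\ref{s:large}.
\eop

\section{Particular stable processes}\label{s:ex}

By Theorem \ref{t:exact}, any sharp estimate of $p$ locates the front. Let $\gamma\in[1,d]$. Assume that
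$\mu(B(\theta,r))\leq Cr^{\gamma-1}$ for all $\theta\in\sph$ and $r<1/2$, and that
$\mu(B(\theta_0,r))\geq cr^{\gamma-1}$ for some $\theta_0\in\sph$ and all $r<1/2$. Then
\begin{equation}\label{e:gamma}
 p(r\theta_0)\approx(1+r)^{-\alpha-\gamma},\qquad r>0,
\end{equation}
see \cite{W}, \cite{BS} and \cite{Sz}. So for large $t$ each level set of $u$ meets the ray through $\theta_0$
only at distances comparable with
$$
 \bigl(t^{(\gamma-d)/\alpha}e^t\bigr)^{1/(\alpha+\gamma)}.
$$
The power of $t$ disappears only for $\gamma=d$.

We next compute $\Theta_t$ at the front for product processes.

\begin{theorem}\label{t:prod}
Let $\R=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}$. Assume that the components of $X$ in these factors
are independent, and that the $j$-th one has a L\'evy density comparable with $|y|^{-d_j-\alpha}$. Then
$$
 \lim_{t\to\infty}\ \sup_{x\in\R}\bigl|u(t,x)-F\bigl(\kappa e^tp_t(x)/t\bigr)\bigr|=0 .
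$$
\end{theorem}
\pf By Theorem \ref{t:exact} and the remark ending Section \ref{s:large}, it suffices to prove that
$t\Theta_t(x)/p_t(x)\to1$ uniformly on $\{H^{-1}\leq Z(t,x)\leq H\}$, for every $H>1$. On this set
$h(x)=t+O(\log t)$, by (\ref{e:time}), and $|\Pi_0|=o(p_t(x))$. In view of (\ref{e:Pi}) we need to show that
for each fixed $n\geq1$,
\begin{equation}\label{e:goal}
 t^{1-n}\int V_t\,d\Pi_n=\frac{|\Pi_n|}{n!}+o(p_t(x)).
\end{equation}

By (\ref{e:gamma}) the density of the $j$-th component satisfies
$p^j_t(y)\approx t(R+|y|)^{-d_j-\alpha}$. Each jump $v_i$ lies in one factor. Put $N=e^{\sqrt t}$ and call a
jump {\it long} if its length exceeds $N$. The $v$ with $|x-w_n|>N$ have measure $\Pi_n$ at most
$C(n)e^{-N/R}=o(p_t(x))$. The convolution square of the L\'evy measure of long jumps in the $j$-th factor has
density at most $CN^{-\alpha}(N+|y|)^{-d_j-\alpha}\leq CN^{-\alpha}p^j_t(y)/t$. By (\ref{e:conv}) and
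$p^j_{2t}\leq Cp^j_t$, the $v$ with two long jumps in the same factor have measure at most
$C(n)tN^{-\alpha}p_t(x)=o(p_t(x))$. We discard both sets.

For the remaining $v$ let $a_i=(d_j+\alpha)\log|v_i|$ if $v_i$ is a long jump in the $j$-th factor, and
$a_i=0$ otherwise. Then $h(w_i)=a_1+\dots+a_i+O(\sqrt t)$, and $\sum_ia_i=t+O(\sqrt t)$. We multiply the $a_i$ by
a common factor to make their sum equal to $t$. Up to $o(t^{n-1})$, $V_t(v)$ is the volume of those
$\tau_1,\dots,\tau_n>0$ with sum $t$ for which
$$
 \sum_{l\leq i}(a_l-\tau_l)>0,\qquad 1\leq i<n .
$$
The whole simplex of such $\tau$ has volume $t^{n-1}/(n-1)!$. The numbers $a_l-\tau_l$ add up to zero, and for
almost every $\tau$ their $n$ partial sums are distinct. So exactly one cyclic shift of this sequence satisfies
the inequalities, namely the one starting after the smallest partial sum. Hence the average of $V_t$ over the
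cyclic shifts of $v$ is $t^{n-1}/n!+o(t^{n-1})$. Since $\Pi_n$ and the discarded sets are permutation
invariant, (\ref{e:goal}) follows.
\eop

For $L=-(-\Delta)^{\alpha/2}$ we have $p_t(x)/t\sim c|x|^{-d-\alpha}$ as $|x|/R\to\infty$, so the level sets are
asymptotically spheres with radii proportional to $e^{t/(d+\alpha)}$.

For $L=-\sum_i(-\partial_i^2)^{\alpha/2}$ let $q$ be the density of one coordinate of $X_1$. Then
$q(y)\sim c_\alpha|y|^{-1-\alpha}$ at infinity. If $\theta$ has exactly $k$ nonzero coordinates and
$r/R\to\infty$, then
$$
 \frac{p_t(r\theta)}{t}\sim c_\alpha^k\,q(0)^{d-k}\,t^{\,k-1-(d-k)/\alpha}\,r^{-k(1+\alpha)}
 \prod_{\theta_i\neq0}|\theta_i|^{-1-\alpha}.
$$
With Theorem \ref{t:prod} this proves (\ref{e:cyl}) and identifies the constant in it.

Finally we show that the conclusion of Theorem \ref{t:prod} fails for general $\mu$. Let $d=2$ and let $\mu$ be
the arc length on $\{\theta\in\sph:\min(|\theta_1|,|\theta_2|)\leq1/10\}$. Let $\mathcal K$ be the support of
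$\nu$. By (\ref{e:gamma}), $p(y)\approx(1+|y|)^{-2-\alpha}$ on $\mathcal K$. Take $x=r(1,1)/\sqrt2$ with
$Z(t,x)=1$. The distance from $x$ to $\mathcal K$ exceeds $r/2$.

If fewer than two of $v_1,\dots,v_n$ are longer than $r/(4n)$, then $|x-w_n|\geq r/4$. Otherwise we integrate
first over the longest jump, whose density is at most $C(r/n)^{-2-\alpha}$. This gives
$|\Pi_n|\leq C^{n+1}t^2r^{-2-2\alpha}$. On the other hand $\nub*\nub$ has density at least $cr^{-2-2\alpha}$ on
$B(x,R)$. By (\ref{e:Pi}) and (\ref{e:conv}), $p_t(x)\approx t^2r^{-2-2\alpha}$, and so
$(2+2\alpha)\log r=t+O(\log t)$.

Fix $n$. The same integration shows that we may discard, at the cost $o(p_t(x))$, the $v$ with three long jumps
or with a jump longer than $rN$. As before we may assume $|x-w_n|\leq N$. What remains has exactly two long
jumps, with lengths in $[r/(4n),rN]$. Let $b=(2+\alpha)/(2+2\alpha)$. Up to $O(\sqrt t)$, $h(w_i)$ equals $0$
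before the first long jump, $bt$ between the two, and $t$ after the second. So $V_t(v)=o(t^{n-1})$ unless $v_1$ is
long. If $v_1$ is long, the only effective constraint is that the other long jump occurs before the time $bt$.
The average of $V_t$ over the permutations of $v$ is thus
$$
 \frac2n\cdot\frac{b\,t^{n-1}}{(n-1)!}+o(t^{n-1}),
$$
and (\ref{e:Pi}) yields
$$
 \frac{t\,\Theta_t(x)}{p_t(x)}\to 2b=\frac{2+\alpha}{1+\alpha}>1 .
$$
By Theorem \ref{t:exact}, $u(t,x)$ tends at these points to $F(2b\kappa)$ and not to $F(\kappa)$.

\end{document}
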